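\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Nodes}{\mathfrak{N}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\inn}{\mathit{in}}
\newcommand{\out}{\mathit{out}}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\itf}{\mathsf{int}}
\newcommand{\capa}{\mathsf{cap}}
\newcommand{\pipe}{\triangleright}
\newcommand{\idf}{\lambda_{\mathsf{id}}}

\begin{document}

\title{Net Flows: A Short Proof that Flow Interfaces Form a Separation Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Net Flows}
\institute{}
\maketitle

\begin{abstract}
Flow interfaces allow separation logic to treat global properties of a graph
one region at a time. The method rests on a theorem of Krishna, Summers and
Wies: over any cancellative commutative monoid, flow interfaces form a
separation algebra. We give a short proof of this theorem in full generality.
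We represent an interface by its domain and its \emph{net flow}, which is
outflow minus inflow. Composition then becomes addition, and the theorem reduces
to one sign check. The same representation gives the compatibility of interfaces
with graph composition, and the Replacement Theorem, in a few lines each. As a
supplement, we show that the replacement theorem for effectively acyclic graphs
fails as originally stated, and we prove a corrected version.
\end{abstract}

\section{Introduction}\label{sec-intro}

A proof in separation logic~\cite{Reynolds} cuts the program state into pieces,
reasons about one piece, and puts the pieces back together. For this to be
sound, the pieces must obey the laws of a \emph{separation algebra}~\cite{COY}.
The foundational flow framework of Krishna, Summers and Wies~\cite{KSW} provides
such an algebra for graph invariants that are defined by fixpoint equations. It
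summarises a region by a \emph{flow interface}, which lists the values that the
region expects to receive and the values that it sends out. The central result
of the framework~\cite[Theorem~1]{KSW} says that these interfaces form a
separation algebra.

Interface composition is specified implicitly, by equations whose form depends
on which region contains the node in question. The proof in~\cite{KSW} works
with these equations directly. For associativity it constructs an intermediate
interface and verifies six conditions. Cancellativity takes three more cases,
and a separate argument in two directions connects interfaces with graphs.

An example shows how to avoid this work. Consider a list $r \to x \to y$ in
which we count paths from $r$. Each node expects to receive $1$, and each of $r$
and $x$ passes $1$ to its successor. Record what a region expects with a minus
sign and what it sends with a plus sign:
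\[
\begin{array}{c|rrr}
\text{region} & \quad r & \quad x & \quad y\\ \hline
\{r\} & -1 & 1 & 0\\
\{x\} & 0 & -1 & 1\\
\{y\} & 0 & 0 & -1\\ \hline
\{r,x,y\} & -1 & 0 & 0
\end{array}
\]
The row of the whole list is the sum of the other rows.

\paragraph{Solution.}
This bookkeeping works for every flow domain, because a cancellative commutative
monoid sits inside a group. In these coordinates all the defining equations of
composition become the single equation $d = d_1 + d_2$. The only thing left to
prove is that if a sum of three rows has the right signs, then so does the sum
of any two of them.

\paragraph{Contributions.}
Our main contribution is the proof of the separation algebra theorem in
\S\ref{sec-algebra}. That section is self-contained and makes exactly the
assumptions of~\cite{KSW}. The later sections are not needed for it. In
\S\ref{sec-replacement} we use net flows to derive the link between graphs and
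interfaces, and the Replacement Theorem~\cite[Theorem~2]{KSW}. In
\S\ref{sec-ea} we give a three-node counterexample to the remaining theorem of
that paper~\cite[Theorem~3]{KSW} and correct its hypothesis. Earlier uses of
signed quantities are discussed in \S\ref{sec-related}.

\section{The Flow Interface Algebra}\label{sec-algebra}

\subsection{Preliminaries and Notation}

A \emph{separation algebra} is a set with a partial binary operation $\oplus$
that is commutative, associative and cancellative, and has an identity. The
commutative and associative laws require that both sides are undefined, or that
both are defined and equal. Cancellativity requires that $b=c$ whenever
$a\oplus b$ and $a \oplus c$ are defined and equal.

Fix a set $\Nodes$ of nodes and a cancellative commutative (total) monoid
$(M,+,0)$. We regard $M$ as a submonoid of an abelian group $A$, built in the
way that $\mathbb{Z}$ is built from $\Nat$. The elements of $A$ are formal
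differences $a-b$ with $a,b\in M$. They are added componentwise, and $a-b$ is
identified with $a'-b'$ when $a+b'=a'+b$. Cancellativity makes this
identification transitive, and $m\mapsto m-0$ is an embedding.

\begin{definition}[Flow Interface Algebra~\cite{KSW}]\label{def-fi}
A \emph{flow interface} with domain $N\subseteq\Nodes$ is a pair $I=(\inn,\out)$
of functions $\inn\colon N\to M$ and $\out\colon\Nodes\setminus N\to M$. The set
of all flow interfaces is $\FI$. The interface $I_\emptyset$ has empty domain
and outflow $0$. We have $I_1\oplus I_2=I$ if $N=N_1\uplus N_2$ and
\begin{align}
\inn_i(n) &= \inn(n)+\out_j(n)
  && \text{for } \{i,j\}=\{1,2\} \text{ and } n\in N_i, \label{eq-in}\\
\out(n) &= \out_1(n)+\out_2(n)
  && \text{for } n\notin N. \label{eq-out}
\end{align}
If there is no such $I$, then $I_1\oplus I_2$ is undefined.
\end{definition}

Subscripts and primes on an interface or graph carry over to its components.

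\subsection{Net Flows}

The \emph{net flow} of $I$ is the function $d\colon\Nodes\to A$ that equals
$-\inn$ on $N$ and $\out$ outside $N$. Call a pair $(N,d)$ \emph{admissible} if
\[
-d(n)\in M \ \text{ for } n\in N,
\qquad\text{and}\qquad
d(n)\in M \ \text{ for } n\notin N.
\]
Interfaces correspond one-to-one to admissible pairs, and we identify the two.

In these terms \eqref{eq-in} reads $-d_i(n)=-d(n)+d_j(n)$, and \eqref{eq-out}
reads $d(n)=d_1(n)+d_2(n)$. Together they say that $d=d_1+d_2$. Hence
\begin{equation}\label{eq-add}
(N_1,d_1)\oplus(N_2,d_2)=(N_1\uplus N_2,\ d_1+d_2),\tag{\textsf{Add}}
\end{equation}
where the left side is defined exactly when $N_1$ and $N_2$ are disjoint and the
right side is admissible. In particular, $\oplus$ is single-valued.

\begin{theorem}\label{thm-main}
$(\FI,\oplus,I_\emptyset)$ is a separation algebra.
\end{theorem}

\begin{proof}
By \eqref{eq-add}, $\oplus$ is commutative with identity
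$I_\emptyset=(\emptyset,0)$. It is cancellative because $I=I_1\oplus I_2$ forces
$I_2=(N\setminus N_1,\,d-d_1)$.

For associativity, let $N=N_1\cup N_2\cup N_3$ and $d=d_1+d_2+d_3$. We claim
that $(I_1\oplus I_2)\oplus I_3$ is defined exactly when the $N_i$ are pairwise
disjoint and $(N,d)$ is admissible, and that it then equals $(N,d)$. By
\eqref{eq-add}, we need only show that these two conditions make
$(N_1\cup N_2,\,d_1+d_2)$ admissible. Indeed,
\begin{align*}
(d_1+d_2)(n) &= \out_1(n)+\out_2(n)\in M && \text{for } n\notin N_1\cup N_2,\\
-(d_1+d_2)(n) &= -d(n)+\out_3(n)\in M && \text{for } n\in N_1\cup N_2,
\end{align*}
where the second line uses $n\in N$ and $n\notin N_3$. The conditions and the
value in the claim are symmetric in $I_1,I_2,I_3$. Therefore
$(I_1\oplus I_2)\oplus I_3=(I_2\oplus I_3)\oplus I_1=I_1\oplus(I_2\oplus I_3)$.
\qed
\end{proof}

The proof does not assume that $M$ is ordered or that domains are finite.
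Non-zero elements of $M$ may have inverses in $M$.

\section{Flow Graphs and Replacement}\label{sec-replacement}

We now apply net flows to the two results that turn Theorem~\ref{thm-main} into
a reasoning principle for graph updates.

\subsection{Flow Graph Composition}

Fix any set $E$ of functions $M\to M$, and write $m\pipe e$ for $e(m)$. Consider
a triple $H=(N,e,f)$ with $N\subseteq\Nodes$ finite,
$e\colon N\times\Nodes\to E$ and $f\colon N\to M$. It is a \emph{flow graph} if
some $\inn\colon N\to M$ satisfies
\begin{equation}\label{eq-flow}
f(n)=\inn(n)+\sum_{n'\in N}f(n')\pipe e(n',n)\qquad\text{for all } n\in N.
\tag{\textsf{FlowEqn}}
\end{equation}
For $n\notin N$, the outflow $\out(n)$ is the sum that appears in
\eqref{eq-flow}. The interface of $H$ is $\itf(H)=(\inn,\out)$. The composite
$H_1\odot H_2$ is the disjoint union of the two triples if that union is a flow
graph, and is undefined otherwise.

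\begin{lemma}\label{lem-hom}
A flow graph has a unique inflow. For flow graphs $H_1$ and $H_2$ we have
$\itf(H_1\odot H_2)=\itf(H_1)\oplus\itf(H_2)$, and each side is defined exactly
when the other is.
\end{lemma}

\begin{proof}
For any triple $H$, extend $f$ by $0$ outside $N$ and put
\[
d_H(n)=-f(n)+\sum_{n'\in N}f(n')\pipe e(n',n)\qquad(n\in\Nodes).
\]
Equation \eqref{eq-flow} says that $\inn=-d_H$ on $N$, and outside $N$ we have
$d_H=\out$. So $H$ is a flow graph exactly when $(N,d_H)$ is admissible, and
this pair is then its interface. If $H$ is the disjoint union of $H_1$ and
$H_2$, then $d_H=d_{H_1}+d_{H_2}$. Now apply \eqref{eq-add}. \qed
\end{proof}

\subsection{Contextual Extensions}

To allow for allocation, one writes $I\precsim I'$ if $N\subseteq N'$, the
inflows agree on $N$, and the outflows agree outside $N'$.\footnote{The last
condition is printed in~\cite{KSW} for nodes outside $N$. We read it on the
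nodes where both outflows are defined.} Equivalently, $N\subseteq N'$ and $d=d'$
outside $N'\setminus N$.

\begin{theorem}[Replacement Theorem]\label{thm-repl}
Let $I=I_1\oplus I_2$ and $I_1\precsim I_1'$. Suppose that
$N_1'\cap N_2=\emptyset$ and that $\out_2$ vanishes on $F=N_1'\setminus N_1$.
Then $I'=I_1'\oplus I_2$ is defined, $I\precsim I'$, and $\inn'=\inn_1'$ on $F$.
\end{theorem}

\begin{proof}
Let $N'=N_1'\uplus N_2=N\uplus F$ and $d'=d_1'+d_2$. Outside $F$, the pair
$(N',d')$ agrees with the admissible pair $(N,d)$. On $F$, it agrees with the
admissible pair $(N_1',d_1')$. Admissibility is a condition on each node
separately, so $(N',d')$ is admissible. The two agreements are the remaining
assertions. \qed
\end{proof}

\section{Effectively Acyclic Flow Graphs}\label{sec-ea}

Theorem~3 of~\cite{KSW} refines the Replacement Theorem so that it also
preserves a form of acyclicity. This section shows that its hypothesis must be
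strengthened.

\subsection{Walks and Capacities}

Assume now that $M$ is \emph{positive}, meaning that $m+m'=0$ implies $m=m'=0$.
Write $m\le m'$ if $m'-m\in M$. Assume also that $E$ consists of endomorphisms
of $M$ and is closed under sums and composition. Endomorphisms are monotone and
preserve $0$. We write $\lambda_0$ for the zero function and $\idf$ for the
identity. The set $E$ is \emph{reduced} if $e\circ e=\lambda_0$ implies
$e=\lambda_0$ for all $e\in E$.

A \emph{walk} of $H$ of length $k$ is a sequence $w=n_0\cdots n_k$ of nodes with
$n_0,\dots,n_{k-1}\in N$. We put
$m\pipe w=m\pipe e(n_0,n_1)\pipe\cdots\pipe e(n_{k-1},n_k)$. The flow graph $H$
is \emph{effectively acyclic} (EA) if $f(n)\pipe w=0$ for every walk $w$ of
positive length from a node $n$ to itself. For $n\in N$, the \emph{capacity}
$\capa(H)(n,n')$ maps $m$ to the sum of $m\pipe w$ over all walks $w$ from $n$
to $n'$ of length at most $|N|$.

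Finally, $H\precsim_s H'$ means that $\itf(H)\precsim\itf(H')$ and that for all
$n\in N'$, $n'\notin N'$ and $m\le\inn'(n)$,
\begin{equation}\label{eq-cap}
m\pipe\capa(H')(n,n')=
\begin{cases}
m\pipe\capa(H)(n,n') & \text{if } n\in N,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Theorem~3 of~\cite{KSW} asserts the following for reduced $E$.
\begin{quote}
$(\ast)$ Let $H=H_1\odot H_2$ and $H_1\precsim_s H_1'$, with all four graphs EA.
Suppose that $N_1'\cap N_2=\emptyset$ and that $\out_2$ vanishes on
$F=N_1'\setminus N_1$. Then $H'=H_1'\odot H_2$ is defined and EA, and
$H\precsim_s H'$.
\end{quote}

\subsection{A Counterexample and a Correction}

\begin{example}\label{ex-counter}
Let $M=\Nat^3$ with basis $a,b,c$. Let $E$ consist of $\lambda_0$ and all
endomorphisms $e$ with $c\le e(c)$. This set is closed under sums and
composition. It is reduced, since $c\le e(e(c))$ for every non-zero $e\in E$.
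Define $q\in E$ by $q(a)=b$, $q(b)=0$ and $q(c)=c$. Consider the flow graph
\[
H:\qquad x\xrightarrow{\ q\ }y\xrightarrow{\ \idf\ }z,
\qquad f(x)=a,\quad f(y)=f(z)=b,
\]
in which all other edges are labelled $\lambda_0$. Let $H_1$ and $H_2$ be its
restrictions to $\{x,z\}$ and $\{y\}$. Obtain $H_1'$ from $H_1$ by labelling the
edge $(z,x)$ with $\idf$ and raising the flow at $x$ to $a+b$.

None of these four graphs has a cycle of non-zero edges, so all are EA. Both
$H_1$ and $H_1'$ have inflow $a$ at $x$, inflow $b$ at $z$, and outflow $b$ at
$y$ only. The only new contribution to a capacity in \eqref{eq-cap} comes from
the walk $zxy$. This walk applies $q$, which vanishes on every $m\le b$. Hence
$H_1\precsim_s H_1'$, and $F$ is empty. However, in $H_1'\odot H_2$ the walk
$xyzx$ sends the flow $a+b$ at $x$ to $b\neq0$. So the composite is not EA, and
$(\ast)$ fails.
\end{example}

The coordinate $c$ makes $E$ reduced although no flow ever uses it. This
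suggests imposing the condition on each value separately. Call $E$
\emph{pointwise reduced} if $e(e(m))=0$ implies $e(m)=0$ for all $e\in E$ and
$m\in M$ (see \S\ref{sec-related} for attribution).

\begin{theorem}\label{thm-ea}
If $E$ is pointwise reduced, then $(\ast)$ holds.
\end{theorem}

The proof is in Appendix~\ref{app-ea}. The componentwise multiplications on
$\Nat^k$ are pointwise reduced. Theorem~\ref{thm-ea} therefore covers products
of path-counting domains, including the one used for the Harris list
in~\cite{KSW}.

\section{Related Work}\label{sec-related}

The closest work is~\cite{KSW}, which is the source of the framework and of the
statements of Theorems~\ref{thm-main} and~\ref{thm-repl}. Its direct
verification of Theorem~\ref{thm-main} is the simplest earlier proof known to
us. It redesigns the semiring-based framework of Krishna, Shasha and
Wies~\cite{GoFlow}. Flows have since been used in mechanised proofs in
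Iris~\cite{Templates,Multicopy}, whose proof scripts we have not examined.
Meyer, Wies and Wolff~\cite{MWW} construct a different separation algebra of
flow graphs, based on least fixpoints. Their monoids must be $\omega$-complete
partial orders, which excludes $(\Nat,+)$, so their result does not subsume
Theorem~\ref{thm-main}.

The ingredients of our proof are classical. The group of differences is a
textbook construction, and outflow minus inflow is the usual divergence of a
network flow. In separation logic, Bornat, Calcagno, O'Hearn and
Parkinson~\cite{Bornat} model counting permissions by integers under a partial
addition. For $M=\Nat$ and a single node, \eqref{eq-add} is their model, up to a
change of sign and an added identity. Dockins, Hobor and Appel~\cite{DHA} give
general constructions of separation algebras from simpler ones. Bergstra and
Ponse~\cite{BP} describe financial transfer architectures by groups of
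interfaces in which opposite entries cancel. What we add is the observation that
flow interfaces over an arbitrary flow domain have this additive form, and the
proofs that follow from it.

We recall the name and the idea of pointwise reducedness from P\"ottinger's
Isabelle/HOL formalisation of the framework~\cite{Poettinger}, which we have not
been able to consult. We therefore claim no priority for the need to amend
$(\ast)$ or for the statement of Theorem~\ref{thm-ea}. Example~\ref{ex-counter}
and the proof in the appendix were worked out for this paper.

\section{Conclusions and Future Work}

A flow interface is a set of nodes together with a group-valued function that
satisfies a sign condition, and composing interfaces adds these functions. This
description reduces the separation algebra theorem to two membership checks, and
it explains why interfaces respect graph composition and replacement. It also
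suggests storing interfaces as net flows in verification tools, where
composition would become a linear equation with sign constraints. We have not
tested whether this improves automation.

\begin{thebibliography}{99}

\bibitem{BP}
Bergstra, J.A., Ponse, A.: Interface groups and financial transfer
architectures. arXiv:0707.1639 (2007)

\bibitem{Bornat}
Bornat, R., Calcagno, C., O'Hearn, P., Parkinson, M.: Permission accounting in
separation logic. In: POPL (2005)

\bibitem{COY}
Calcagno, C., O'Hearn, P.W., Yang, H.: Local action and abstract separation
logic. In: LICS (2007)

\bibitem{DHA}
Dockins, R., Hobor, A., Appel, A.W.: A fresh look at separation algebras and
share accounting. In: APLAS (2009)

\bibitem{Templates}
Krishna, S., Patel, N., Shasha, D., Wies, T.: Verifying concurrent search
structure templates. In: PLDI (2020)

\bibitem{GoFlow}
Krishna, S., Shasha, D., Wies, T.: Go with the flow: compositional abstractions
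for concurrent data structures. Proc. ACM Program. Lang. 2(POPL) (2018)

\bibitem{KSW}
Krishna, S., Summers, A.J., Wies, T.: Local reasoning for global graph
properties. arXiv:1911.08632 (2019). Conference version in: ESOP (2020). Our
references are to the arXiv version.

\bibitem{MWW}
Meyer, R., Wies, T., Wolff, S.: Make flows small again: revisiting the flow
framework. In: TACAS (2023). arXiv:2304.04886

\bibitem{Multicopy}
Patel, N., Krishna, S., Shasha, D., Wies, T.: Verifying concurrent multicopy
search structures. Proc. ACM Program. Lang. 5(OOPSLA) (2021)

\bibitem{Poettinger}
P\"ottinger, B.: Master's thesis on the verification of the flow framework in
Isabelle/HOL (2020). Cited from memory.

\bibitem{Reynolds}
Reynolds, J.C.: Separation logic: a logic for shared mutable data structures.
In: LICS (2002)

\end{thebibliography}

\appendix

\section{Replacement for Effectively Acyclic Flow Graphs}\label{app-ea}

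We keep the assumptions of \S\ref{sec-ea} on $M$ and $E$, and compare functions
pointwise.

\begin{lemma}\label{lem-walks}
Let $H=(N,e,f)$ be a flow graph, let $w$ be a walk from $n\in N$ to $n'$, and
let $m\le f(n)$.
\begin{enumerate}
\item[(a)] If $n'\in N$, then $m\pipe w\le f(n')$.
\item[(b)] If $H$ is EA, then $m\pipe w=0$ when $w$ is longer than $|N|$.
Consequently $m\pipe w\le m\pipe\capa(H)(n,n')$ whatever the length of $w$.
\item[(c)] If $H$ is EA and $u\le\inn$, then there is exactly one flow graph
$H[u]=(N,e,g)$ with $g\le f$ and inflow $u$. Its outflow at a node $z\notin N$
is $\sum_{v\in N}u(v)\pipe\capa(H)(v,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For one edge this follows from \eqref{eq-flow} and monotonicity. Induct on
the length of $w$.

(b) A walk longer than $|N|$ repeats a node of $N$. By (a), the value at the
first visit is at most the flow of that node. By EA and positivity, the value at
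the second visit is $0$, and it remains $0$ afterwards.

(c) For $g\colon N\to M$ and $v\in N$, put
$(Tg)(v)=\sum_{v'\in N}g(v')\pipe e(v',v)$. The operator $T$ is additive, and
$T^k$ sums over walks of length $k$. Let $L=|N|+1$. By (b), $T^Lg=0$ for every
$g\le f$. Unfolding $g=u+Tg$ thus shows that any solution $g\le f$ equals
$\sum_{k<L}T^ku$. In particular $f=\sum_{k<L}T^k\inn$. Conversely,
$\sum_{k<L}T^ku$ is at most $f$, and it is a solution because $T^Lu=0$. Its
outflow at $z$ sums over the walks to $z$ of length at most $L$, and those of
length $L$ contribute $0$ by (b). \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm-ea}]
By Lemma~\ref{lem-hom} and Theorem~\ref{thm-repl}, $H'$ is defined,
$\itf(H)\precsim\itf(H')$, and $\inn'=\inn_1'$ on $F$. It remains to prove that
$H'$ is EA and that \eqref{eq-cap} holds.

\medskip\noindent\emph{Effective acyclicity.}
An \emph{excursion} is a walk of $H'$ of positive length that starts and ends in
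$N_2$ and has no interior node in $N_2$. Let $p$ be an excursion from $y$ to
$y'$, and let $m\le f(y)$. We claim that $m\pipe p$ is at most a finite sum of
values $m\pipe w$, where each $w$ is a walk of $H$ of positive length from $y$
to $y'$.

If $p$ is a single edge, take $w=p$. Otherwise its second node $n$ lies in
$N_1'$, and $m'=m\pipe e(y,n)\le\out_2(n)$. If $n\in F$, then $m'=0$ and the
empty sum suffices. If $n\in N_1$, then $m'\le\inn_1(n)=\inn_1'(n)$ by
\eqref{eq-in}. Lemma~\ref{lem-walks}(b) for $H_1'$ and the hypothesis
$H_1\precsim_s H_1'$ now give
\[
m\pipe p\ \le\ m'\pipe\capa(H_1')(n,y')\ =\ m'\pipe\capa(H_1)(n,y').
\]
The right side is a sum of the required form, which proves the claim.

Each summand is at most $f(y')$ by Lemma~\ref{lem-walks}(a), so the claim
applies to it again for a following excursion. After $|N|+1$ consecutive
excursions, the value is therefore bounded by a sum over walks of $H$ that are
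longer than $|N|$. This sum is $0$ by Lemma~\ref{lem-walks}(b).

Now let $w$ be a walk of $H'$ of positive length from a node $n$ to itself. If
$w$ avoids $N_2$, then $f'(n)\pipe w=0$ because $H_1'$ is EA. Otherwise some
power $w^k$ contains $|N|+1$ consecutive excursions. By
Lemma~\ref{lem-walks}(a) for $H'$, the value that enters the first of them, at a
node $y\in N_2$, is at most $f'(y)=f(y)$. Hence $f'(n)\pipe w^k=0$. The function
computed by $w$ lies in $E$, so pointwise reducedness lowers the exponent one
step at a time to give $f'(n)\pipe w=0$. Thus $H'$ is EA.

\medskip\noindent\emph{Capacities.}
Let $n\in N'$ and $m\le\inn'(n)$. Let $u$ be $m$ at $n$ and $0$ elsewhere,
restricted to the relevant domain. By Lemma~\ref{lem-walks}(c), the left side of
\eqref{eq-cap} is the outflow of $H'[u]$ at $n'$. We identify $H'[u]$ using the
uniqueness in that lemma.

If $n\in F$, then $H_1'[u]$ has outflow $0$ by hypothesis. Extending it by the
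zero flow on $N_2$ gives $H'[u]$, whose outflow is therefore $0$.

If $n\in N$, split $H[u]$ into its restrictions $K_1$ and $K_2$ to $N_1$ and
$N_2$. These are flow graphs, since the contributions of omitted nodes can be
moved into the inflow. The outflow of $K_2$ is at most $\out_2$, so it vanishes
on $F$. By \eqref{eq-in}, the inflow $u_1$ of $K_1$ is at most
$\inn+\out_2=\inn_1$, so $K_1=H_1[u_1]$. Extend $u_1$ by $0$ on $F$ and put
$K_1'=H_1'[u_1]$. The outflow formula in Lemma~\ref{lem-walks}(c) and
$H_1\precsim_s H_1'$ give $\itf(K_1)\precsim\itf(K_1')$. By Lemma~\ref{lem-hom}
and Theorem~\ref{thm-repl}, $K_1'\odot K_2$ is a flow graph with inflow $u$
whose outflow agrees with that of $H[u]$ outside $N'$. Its flow is at most $f'$,
so it is $H'[u]$. The outflow of $H[u]$ at $n'$ is $m\pipe\capa(H)(n,n')$, which
proves \eqref{eq-cap}. \qed
\end{proof}

\end{document}
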